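\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries(#2) }\thmname{#1}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries(#2) }\thmname{#1}\thmnote{#3}}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{upright}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pg}[thm]{}

\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathbf c}
\newcommand{\FF}{\mathbf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Co}{C}
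\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Tor-independent modules of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In every positive dimension we construct a complete Gorenstein local
  domain $(R,\m)$ with $\m$-primary ideals $I$ and $J$ such that
  $\Tor^R_i(R/I,R/J)$ vanishes for all $i>0$. Thus, Auslander's depth
  formula can fail even for two modules of finite length.

  The main tool is a theorem that lifts certain complexes over an
  Artinian ring to resolutions of modules of finite length over a
  one-dimensional ring.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Finitely generated modules $M$ and $N$ over a commutative Noetherian
local ring $R$ are called \emph{Tor-independent} if $\Tor^R_i(M,N)=0$
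holds for all $i>0$. Auslander \cite{Au} proved that such modules
satisfy the \emph{depth formula},
\[
  \depth M+\depth N=\depth R+\depth (M\otimes_RN),
\]
provided that one of them has finite projective dimension. The formula
was extended to complete intersections by Huneke and Wiegand \cite{HW},
to modules of finite complete intersection dimension by Araya and
Yoshino \cite{AY} and Iyengar \cite{Iy}, and to pairs with vanishing
Tate homology by Christensen and Jorgensen \cite{CJ}; see \cite{CW} for
a survey.

For nonzero modules of finite length the formula simply says that $R$
has depth zero. There is more evidence for this statement than for the
formula itself. For example, Tor-independent graded modules over any
positively graded algebra have Hilbert series with
$H_MH_N=H_RH_{M\otimes N}$, so if they are nonzero and of finite length,
then the algebra is Artinian. The first counterexamples to the depth
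formula were found by Kimura, Lyle, Otake, and Takahashi \cite{KLOT},
and Kimura, Lyle, and Soto Levins \cite{KLS} showed that either
inequality in it can fail. Their arguments do not produce a pair of
modules of finite length, and to our knowledge this case has remained
open: can two nonzero modules of finite length over a local ring of
positive depth be Tor-independent?

They can. By Theorem~\pref{main} there is, for every $d\ge1$, a complete
Gorenstein local domain $(R,\m)$ of dimension $d$ with $\m$-primary
ideals $I$ and $J$ such that $R/I$ and $R/J$ are Tor-independent. The
residue field may be any field that is not algebraic over a finite
field. Dutta, Hochster, and McLaughlin \cite{DHM} found modules whose
dimensions sum to less than $\dim R$ and whose intersection multiplicity
is nonzero; here both dimensions are zero, and the multiplicity is the
length of the tensor product.

As in Heitmann's work on rigidity of Tor \cite{He}, we build the ring to
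fit the complex. The starting point is the resolution $F$ of a module of
finite length over a one-dimensional complete intersection. We reduce
$F$ modulo the maximal ideal and equip the result with a new, acyclic,
differential over an Artinian ring $\Lambda$; see
Proposition~\pref{acyclic}. Theorem~\pref{lift} then yields a single
ring over which both differentials are defined. That ring is assembled
from a degreewise finite quotient of the tensor product of $F$ with its
dual. The new differential involves a scalar that is not a root of
unity. The device of linking copies of a resolution by maps twisted by
such a scalar goes back to Gasharov and Peeva \cite{GP}, and Jorgensen
and \c{S}ega \cite{JS} used it to obtain unexpected vanishing of
(co)homology.

\section{Resolutions over a complete intersection}

\noindent
Throughout, $k$ is a field and $q\in k$ is a nonzero element that is not
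a root of unity. Set $O=k[[u]]$ and $K=k((u))$, and set
\[
  Q=O[[x_1,x_2]],\qquad A=Q/(x_1^{10},x_2^{10}),\qquad
  \Lambda=k[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2).
\]
A bar denotes reduction modulo $u$, and a subscript $K$ denotes the
functor $K\otimes_O-$. Unadorned tensor products are over $k$. For a
complex $Z$ we set $\Co_n(Z)=\Coker\partial_{n+1}$.

Let $S=k[\chi_1,\chi_2]$ be the polynomial ring with variables of
cohomological degree $2$, that is, of homological degree $-2$, and set
$S_+=(\chi_1,\chi_2)$. Twists refer to the cohomological grading, so the
generator of $S(-n)$ has cohomological degree $n$.

\begin{pg}[Koszul resolutions]\label{res}
  Let $Q\langle e_1,e_2\rangle$ be the Koszul complex with
  $\partial e_i=x_i^{10}$. A \emph{Koszul resolution} of a finitely
  generated $A$-module $M$ is a quasi-isomorphism $G\to M$ of DG
  $Q\langle e_1,e_2\rangle$-modules, where $G$ is a bounded complex of
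  finitely generated free $Q$-modules in non-negative degrees. One is
  obtained by soft truncation of a degreewise finite semi-free
  resolution in any degree $n\ge\operatorname{pd}_QM$. Homomorphisms of
  modules lift to resolutions obtained in this way with the same $n$.

  Let $D$ be the graded $k$-dual of $S$. The complex
  \[
    F(G)=A\otimes_QG\otimes D\quad\text{with differential}\quad
    \partial^G+e_1\chi_1+e_2\chi_2
  \]
  is a free resolution of $M$ over $A$; see \cite[sec.~2]{AB} or
  \cite[sec.~7]{Ei}. The elements $\chi_1$ and $\chi_2$ act on it as
  commuting chain maps, so
  \[
    U(G)=\Hom_A(F(G),k)\cong\Hom_Q(G,k)\otimes S
  \]
  is a DG $S$-module with cohomology $\Ext^*_A(M,k)$. It is semi-free,
  because it is a finitely generated free $S$-module and one has $S^0=k$
  and $S^1=0$. Any two Koszul resolutions of $M$ receive
  quasi-isomorphisms from a third one. Hence, up to quasi-isomorphism of
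  DG $S$-modules, $U(G)$ depends only on $M$; we also denote it $U(M)$.

  The same constructions apply to $\bar Q\to\bar A$. If $M$ is $O$-free,
  then $\bar G$ is a Koszul resolution of $\bar M$, and $U(M)$ agrees
  with $U(\bar M)$ computed over $\bar A$.
\end{pg}

\begin{exa}\label{three}
  We compute $U$ for three kinds of modules over $\bar A$. Set
  \[
    T=S\oplus S(-1)^2\oplus S(-2).
  \]

  (a) The cohomology of $U(\bar A)$ is $k$, in degree $0$. Thus one has
  $U(\bar A)\simeq k$.

  (b) Call $B=\bar A/(x_1^a,x_2^b)$ a \emph{box} if $1\le a,b\le 9$. The
  Koszul complex on $x_1^a,x_2^b$ is a Koszul resolution of $B$ in which
  $\partial$, $e_1$, and $e_2$ have entries in $(x_1,x_2)$. Thus one has
  $U(B)\simeq T$. Note that $k$ is a box.

  (c) Let $Y$ be the quotient of $\bar A/(x_2)\oplus\bar A/(x_1)$ by the
  socle element $(x_1^9,-x_2^9)$. It has a free resolution over $\bar Q$
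  with bases $v_1,v_2$ and $r_1,r_2,r_3$ and $s$ in degrees $0$, $1$,
  and $2$, where
  \begin{gather*}
    \partial r_1=x_2v_1,\qquad \partial r_2=x_1v_2,\qquad
    \partial r_3=x_1^9v_1-x_2^9v_2,\\
    \partial s=x_1^{10}r_1-x_2^{10}r_2-x_1x_2r_3.
  \end{gather*}
  It becomes a Koszul resolution if one sets
  \begin{alignat*}{3}
    e_1v_1&=x_2^9r_2+x_1r_3,&\qquad e_1v_2&=x_1^9r_2,&\qquad e_1r_1&=s,\\
    e_2v_2&=x_1^9r_1-x_2r_3,& e_2v_1&=x_2^9r_1,& e_2r_2&=-s,
  \end{alignat*}
  and lets the remaining products be zero. The only element of the dual
  basis of $U(Y)$ that is not a cycle is $s^*$, and it maps to
  $\pm(\chi_1r_1^*-\chi_2r_2^*)$. Thus one has
  \[
    U(Y)\simeq S^2\oplus S(-1)\oplus S_+(1).
  \]
\end{exa}

\section{Tame maps and reduced tensor products}

\noindent
Maps from a resolution $F$ to a copy of itself correspond to functionals
on the tensor product of $F$ with its dual. When $F$ is unbounded, the
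modules in that complex are not finitely generated. We single out a
class of maps that is represented by a degreewise finite complex.

\begin{pg}[Tame maps]\label{tame}
  For a homogeneous $k$-linear map $\varphi$ of graded $S$-modules and a
  scalar $c$ set $\delta_{i,c}(\varphi)=\chi_i\varphi-c\varphi\chi_i$.
  The operators $\delta_{i,c}$ commute. Given a finite non-empty list
  $\cc$ of nonzero scalars, we call $\varphi$ \emph{$\cc$-tame} if one
  has
  \[
    \Big(\prod_{c\in\cc}\delta_{i,c}\Big)(\varphi)=0
    \quad\text{for } i=1,2.
  \]
  A map is \emph{tame} if it is $\cc$-tame for some $\cc$. Evidently,
  $S$-linear maps are tame. Concatenation of lists shows that finitely
  many tame maps are $\cc$-tame for a common $\cc$, so sums of tame maps
  of the same degree are tame. The graded $k$-dual of a tame map is
  tame, with the inverted scalars. Finally, if $\iota$ is $S$-linear and
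  injective and $\iota\varphi$ is tame, then $\varphi$ is tame.
\end{pg}

\begin{lem}\label{calc}
  \textup{(a)} A composite of tame maps is tame.

  \textup{(b)} Let $W$ be a graded free $S$-module and let $E'\to E$ be
  a surjective homomorphism of graded $S$-modules. Every tame map
  $W\to E$ lifts to a tame map $W\to E'$.
\end{lem}

\begin{proof}[\bf Proof]
  (a): Let $\varphi$ be $\cc$-tame, let $\psi$ be $\cc'$-tame, and fix
  $i$. The linear map on $k[a,b,e]$ given by
  $a^lb^me^n\mapsto\chi_i^n\psi\chi_i^m\varphi\chi_i^l$ vanishes on the
  ideal generated by $f=\prod_{c\in\cc}(b-ca)$ and
  $g=\prod_{c'\in\cc'}(e-c'b)$. For each $c\in\cc$ the polynomial
  $\prod_{c'}(e-cc'a)$ is congruent to $g$ modulo $b-ca$, so the product
  of these polynomials is in $(f,g)$. Thus $\psi\varphi$ is tame for the
  list of all products $cc'$.

  (b): The $\cc$-tame maps out of $W$ correspond to $S$-linear maps out
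  of the quotient of $S\otimes W$ by the images of
  $\prod_{c\in\cc}(\chi_i\otimes1-c\otimes\chi_i)$ for $i=1,2$; here $S$
  acts on the first factor. Up to nonzero scalars these polynomials are
  monic in $1\otimes\chi_i$, so the quotient is a free $S$-module.
\end{proof}

\begin{con}\label{reduced}
  Let $M_0$ be an $A$-module of finite length with a Koszul resolution
  $G$ concentrated in degrees $0,\dots,3$. Set
  \[
    F=F(G),\qquad F^*=\Hom_A(F,A),\qquad V=F\otimes_Ak,\qquad U=U(G).
  \]
  Thus, $U$ is the graded $k$-dual of $V$. We choose the signs in the
  differential on $F^*$ such that the differential on $F\otimes_OF^*$ is
  given in degree $n$ by
  \[
    \partial(x\otimes\xi)=\partial x\otimes\xi
    +(-1)^nx\otimes\xi\partial^F.
  \]
  This is a complex of free modules over $A^e=A\otimes_OA$, and it
  carries commuting chain maps $a_i=\chi_i\otimes1$ and
  $b_i=1\otimes\chi_i$. For a list $\cc$ as in \pref{tame} set
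  $\zeta_i=\prod_{c\in\cc}(b_i-ca_i)$. The \emph{reduced tensor product}
  is the complex
  \[
    Z(\cc)=(F\otimes_OF^*)/(\zeta_1,\zeta_2)(F\otimes_OF^*).
  \]
\end{con}

\begin{prp}\label{free}
  The complex $Z=Z(\cc)$ consists of finitely generated free
  $A^e$-modules, and one has $\HH_n(Z)=0$ for $n\ge2$. The module
  $\Co_1(Z)$ is free over each of the two factors of $A^e$, and
  $\Co_1(Z)_K$ is free over $A^e_K$.
\end{prp}

\begin{proof}[\bf Proof]
  Let $r$ be the length of $\cc$. As a graded module, $F\otimes_OF^*$
  consists of the polynomials in $b_1,b_2$ with coefficients in
  $F\otimes_O\Hom_Q(G,A)$, and $\zeta_i$ is monic of degree $r$ in
  $b_i$. Hence $\zeta=\zeta_1,\zeta_2$ is a regular sequence on it, and
  $Z$ is a direct sum of $r^2$ shifted copies of the graded module of
  coefficients. In particular, each $Z_n$ is free of finite rank, one
  has $Z_n=0$ for $n\ll0$, and $Z$ is quasi-isomorphic to the total
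  Koszul complex $\Kos(\zeta;F\otimes_OF^*)$. As $F_K$ is acyclic, so is
  $Z_K$. It is, therefore, split, and $\Co_1(Z)_K$ is free over the
  local ring $A^e_K$.

  For the remaining assertions it suffices to prove that
  $\HH_n(Z\otimes_Ak)=0$ holds for $n\ge2$ and for either action of $A$.
  Indeed, the complex $\cdots\to Z_2\to Z_1\to0$ of finitely generated
  free $A$-modules is then the direct sum of a contractible complex and
  a free module in degree $1$. The sequence $\zeta$ stays regular after
  tensoring with $k$, so the complexes to consider are
  \[
    \Kos(\zeta;\bar F\otimes U)\qquad\text{and}\qquad
    \Kos(\zeta;V\otimes\bar F^*).
  \]

  One has $\HH_n(\bar F)=\Tor^A_n(M_0,\bar A)=0$ for $n\ge2$. Let
  $X\subseteq\bar F$ be the complex of vector spaces that consists of
  $\bar F_0$ and a complement of the boundaries in $\bar F_1$. The
  inclusion is a quasi-isomorphism of DG $S$-modules, and $S_+$ acts
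  trivially on $X$. Thus, the first complex is quasi-isomorphic to
  \[
    X\otimes\Kos(\chi_1^r,\chi_2^r;U)\simeq
    X\otimes U/(\chi_1^r,\chi_2^r)U,
  \]
  which is concentrated in homological degrees at most $1$.

  The ring $A$ is Gorenstein of dimension $1$, so
  $\Ext_A^n(M_0,\bar A)=0$ holds for $n\ge2$. Let $X'$ be the quotient
  of $\bar F^*$ by all components of homological degree at most $-2$ and
  a complement of the cycles in degree $-1$. The projection is a
  quasi-isomorphism of DG $S$-modules, and $S_+$ acts trivially on $X'$.
  As the scalars in $\cc$ are nonzero, the second complex is
  quasi-isomorphic to $\Kos(\chi_1^r,\chi_2^r;V)\otimes X'$. The
  $S$-module $V$ is the dual of a free module with basis in degrees at
  most $3$. Hence the homology of $\Kos(\chi_1^r,\chi_2^r;V)$ is the
  common kernel of $\chi_1^r$ and $\chi_2^r$, shifted by $2-4r$. That
  kernel lies in degrees at most $3+4(r-1)$, so the homology lies in
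  degrees at most $1$. As $X'$ lies in degrees at most $0$, the proof is
  complete.
\end{proof}

\section{A lifting theorem}

\noindent
We keep the notation from Construction~\pref{reduced}. Let $\Gamma$ be
the Klein four-group, with generators $g_1$ and $g_2$. The goal of this
section is to prove the next result.

\begin{thm}\label{lift}
  Let $y_1$ and $y_2$ be nonzero tame endomorphisms of $V$ of degree
  $-1$ that anticommute with $\partial^V$ and with each other. There
  exist a commutative local $O$-algebra $R$, free of finite rank over
  $O$, a surjective ring homomorphism $\lambda\colon R\to\Lambda$ with
  $\lambda(u)=0$, and an $R$-module $M$ of finite length with a free
  resolution $P$, such that the following assertions hold.
  \begin{enumerate}
  \item[\textup{(a)}] $P\otimes_R\Lambda$ is the complex
    $V\otimes k[\Gamma]\otimes\Lambda$ with differential
    $\partial^V+y_1g_1\eps_1+y_2g_2\eps_2$.
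  \item[\textup{(b)}] The modules $M$ and $\Hom_O(R,O)$ are
    Tor-independent.
  \item[\textup{(c)}] $R_K$ is a tensor product of $K$-algebras of the
    forms $K[x]/(x^{10})$ and $K\ltimes K^n$.
  \end{enumerate}
\end{thm}

\begin{con}\label{modules}
  Let $C$ be the tensor product over $O$ of four copies of $A$, indexed
  by $\Gamma$. For $\alpha\in\Gamma$ let $F^\alpha$ be the base change of
  $F$ to $C$ along the factor $\alpha$, and set
  $\FF=\bigoplus_\alpha F^\alpha$. One has
  $\FF\otimes_Ck=V\otimes k[\Gamma]$. For $\gamma\ne1$ in $\Gamma$ set
  \[
    Z^\gamma(\cc)=\bigoplus_{\alpha\in\Gamma}Z(\cc)\otimes_{A^e}C,
  \]
  where in the summand $\alpha$ the ring $A^e$ maps to the factors
  $\alpha$ and $\gamma\alpha$, in that order.

  Let $L$ be a $C$-module. We say that a $C$-linear map
  $\varphi\colon\FF\to\FF\otimes_CL$ has \emph{weight} $\gamma$ if it
  takes each $F^\alpha$ to $F^{\gamma\alpha}\otimes_CL$. The rule
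  $\widetilde\varphi(x\otimes\xi)=(\xi\otimes L)(\varphi(x))$ defines a
  bijection, natural in $L$, between $\cc$-tame $C$-linear maps
  $\varphi$ of weight $\gamma$ and degree $-n$ and homomorphisms
  \[
    \widetilde\varphi\colon Z^\gamma(\cc)_n\lra L.
  \]
  Indeed, composition with $b_i-ca_i$ corresponds to $\delta_{i,c}$.
  Under this bijection $\widetilde\varphi\partial$ corresponds to
  $\varphi\partial-(-1)^n\partial\varphi$.

  Choose $\cc$ such that $y_1$ and $y_2$ are $\cc$-tame, and set
  \[
    L_j=\Co_1(Z^{g_j}(\cc))\quad\text{for } j=1,2.
  \]
  The projection onto $L_j$ corresponds to a tame map
  $\varphi_j\colon\FF\to\FF\otimes_CL_j$ of weight $g_j$ and degree $-1$
  with
  \begin{equation}\label{eq1}
    \varphi_j\partial+\partial\varphi_j=0.
  \end{equation}
  The map $\FF\to\FF\otimes_Ck$ induced by $y_jg_j$ anticommutes with
  the differentials. Hence there is a homomorphism
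  $\lambda_j\colon L_j\to k$ that carries $\varphi_j$ to this map.

  Now consider
  \[
    \psi=\varphi_1\varphi_2+\varphi_2\varphi_1\colon
    \FF\lra\FF\otimes_CL_1\otimes_CL_2.
  \]
  It has weight $g_1g_2$ and degree $-2$, it commutes with the
  differentials, and by Lemma~\pref{calc} it is $\cc'$-tame for some
  $\cc'$. With $Z'=Z^{g_1g_2}(\cc')$ it corresponds to a homomorphism
  $\widetilde\psi\colon Z'_2\to L_1\otimes_CL_2$ that vanishes on
  boundaries. Set
  \[
    L_{12}=\Coker\big((\widetilde\psi,\partial)\colon
    Z'_2\lra(L_1\otimes_CL_2)\oplus Z'_1\big).
  \]
  As one has $\HH_2(Z')=0$ by Proposition~\pref{free}, there is an exact
  sequence
  \begin{equation}\label{eq2}
    0\lra L_1\otimes_CL_2\lra L_{12}\lra\Co_1(Z')\lra0.
  \end{equation}
  The homomorphism $Z'_1\to L_{12}$ corresponds to a map
  $\varphi_{12}\colon\FF\to\FF\otimes_CL_{12}$ of degree $-1$, and by
  the definition of $L_{12}$ one has
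  \begin{equation}\label{eq3}
    \varphi_1\varphi_2+\varphi_2\varphi_1
    +\varphi_{12}\partial+\partial\varphi_{12}=0.
  \end{equation}
  Finally, $(\lambda_1\otimes\lambda_2)\widetilde\psi$ corresponds to
  $(y_1y_2+y_2y_1)g_1g_2=0$. Thus $\lambda_1\otimes\lambda_2$ extends to
  a homomorphism $\lambda_{12}\colon L_{12}\to k$ that vanishes on the
  image of $Z'_1$.
\end{con}

Call a finitely generated $C$-module \emph{$\Gamma$-free} if it is free
over each of the four copies of $A$. The next lemma is the reason for
using several copies.

\begin{lem}\label{gfree}
  The modules $L_1$, $L_2$, and $L_{12}$ are $\Gamma$-free. If $L$ is
  $\Gamma$-free, then so is $\Hom_O(L,O)$.
\end{lem}

\begin{proof}[\bf Proof]
  It follows from Proposition~\pref{free} that $L_1$, $L_2$, and
  $\Co_1(Z')$ are $\Gamma$-free. In view of \eqref{eq2} it remains to
  consider $L_1\otimes_CL_2$. A coset of $\{1,g_1\}$ and a coset of
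  $\{1,g_2\}$ have exactly one element in common. Hence
  $L_1\otimes_CL_2$ is a direct sum of modules
  $(N\otimes_AN')\otimes_OA$, where $N$ and $N'$ are $A$-bimodules that
  are free on both sides. One copy of $A$ acts on the left of $N$, one
  in the middle, one on the right of $N'$, and one on the last factor.
  Over the first two copies $N\otimes_AN'$ is a direct sum of copies of
  $N$, and over the second and third it is a direct sum of copies of
  $N'$. In particular, it is $O$-free, so all four actions are free. The
  last assertion follows from the isomorphism $\Hom_O(A,O)\cong A$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\pref{lift}]
  To secure (c) we first enlarge the modules from \pref{modules}. By
  Proposition~\pref{free} the $C_K$-module $\Co_1(Z')_K$ is free, say of
  rank $s$. Choose a homomorphism $\nu\colon C^s\to uL_{12}$ that
  induces an isomorphism $C_K^s\to\Co_1(Z')_K$. Set
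  \[
    L_1'=L_1\oplus C,\qquad L_2'=L_2\oplus C^s,\qquad
    L_{12}'=L_{12}\oplus L_1^s\oplus L_2.
  \]
  The inclusion from \eqref{eq2}, the map $\nu$, and identity maps
  define a homomorphism
  \[
    \mu\colon L_1'\otimes_CL_2'
    =(L_1\otimes_CL_2)\oplus C^s\oplus L_1^s\oplus L_2\lra L_{12}',
  \]
  and $\mu_K$ is bijective. Let
  \[
    R=C\oplus(L_1'\oplus L_2')\oplus L_{12}'
  \]
  be the commutative $C$-algebra, graded in degrees $0$, $1$, and $2$,
  in which $L_1'$ and $L_2'$ have square zero and their product is given
  by $\mu$. It is local, and by Lemma~\pref{gfree} its components are
  $\Gamma$-free; in particular, it is free of finite rank over $O$. The
  algebra $R_K$ is the tensor product over $C_K$ of the trivial
  extensions $C_K\ltimes(L_j')_K$, and the $C_K$-modules $(L_j')_K$ are
  free by Proposition~\pref{free}. This proves (c).

  Let $\lambda\colon R\to\Lambda$ be the residue map on $C$, let it be
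  $\lambda_j\eps_j$ on $L_j$ and $\lambda_{12}\eps_1\eps_2$ on $L_{12}$,
  and let it vanish on the added summands. It is a ring homomorphism, as
  $\lambda_{12}$ extends $\lambda_1\otimes\lambda_2$ and vanishes on
  $uL_{12}$. It is surjective, as $y_1$ and $y_2$ are nonzero.

  By \eqref{eq1} and \eqref{eq3} the $R$-linear extension of
  $\partial+\varphi_1+\varphi_2+\varphi_{12}$ is a differential on
  $\FF\otimes_CR$; call the resulting complex $P$. Assertion (a) holds
  by the choice of $\lambda_1$, $\lambda_2$, and $\lambda_{12}$.

  Let $X$ be one of the graded $R$-modules $R$ and $\Hom_O(R,O)$. The
  grading yields a finite filtration of $P\otimes_RX$ whose subquotients
  are the complexes $\FF\otimes_CX_n$, with the differential of $\FF$.
  Each $X_n$ is $\Gamma$-free, so as a complex of $O$-modules
  $\FF\otimes_CX_n$ is a finite direct sum of copies of $F$. Hence the
  homology of $P\otimes_RX$ has finite length and is concentrated in
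  degree $0$. For $X=R$ this shows that $P$ is a free resolution of a
  module $M$ of finite length, and for $X=\Hom_O(R,O)$ it proves (b).
\end{proof}

\section{A module of finite length}

\noindent
In this section we construct a module $M_0$ and maps $y_1$ and $y_2$ for
which the complex in \pref{lift}(a) is a resolution. The point is that
the terms in the Koszul sequence
\begin{equation}\label{eq4}
  0\lra S(-3)\xrightarrow{\ \iota\ }S(-1)^2\xrightarrow{\ \pi\ }
  S_+(1)\lra0,\qquad \pi(f,g)=\chi_1f+\chi_2g,
\end{equation}
can be made to occur in the cohomology of $M_0$, and that the sequence
is split by tame maps.

\begin{con}\label{M0}
  Consider the $\bar A$-module
  \[
    X=\bar A/(x_2^8)\oplus\bar A/(x_1^8)\oplus\bar A.
  \]
  The sum of the first two summands has a filtration with eight
  subquotients $\bar A/(x_2)\oplus\bar A/(x_1)$, and each of these is an
  extension of $Y$ by $k$. Thus $X$ has a filtration with associated
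  graded module $\bar A\oplus Y^8\oplus k^8$. Cutting along $x_1^5$ and
  $x_2^5$ gives a second filtration, whose subquotients are $2+2+4=8$
  boxes.

  For a filtration $0=X^{(0)}\subseteq\dots\subseteq X^{(n)}=X$ the
  Rees module $\sum_ju^jX^{(j)}[[u]]$ is an $O$-free $A$-submodule of
  finite colength in $X[[u]]$, and its reduction modulo $u$ is the
  associated graded module. Let $X_0$ and $X_1$ be the Rees modules of
  the first and the second filtration. After multiplying $X_1$ by a
  power of $u$, we may assume that it is contained in $X_0$. The
  $A$-module
  \[
    M_0=X_0/uX_1
  \]
  has finite length. The modules $X_0$ and $X_1$ have projective
  dimension $2$ over $Q$, so the inclusion lifts to a morphism
  $g\colon G_1\to G_0$ of Koszul resolutions of length $2$. The mapping
  cone $G$ of $ug$ is a Koszul resolution of $M_0$ in degrees
  $0,\dots,3$. Define $F$, $V$, and $U$ from $G$ as in \pref{reduced}.
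\end{con}

On any graded $S$-module, let $\theta$ be the map that acts in
cohomological degree $n$ as the scalar
\[
  \theta_n=
  \begin{cases}
    1-q^{(n+1)/2}&\text{for $n$ odd}\\
    1&\text{for $n$ even.}
  \end{cases}
\]
It is tame, as one has $(1-\theta)\chi_i=q\chi_i(1-\theta)$, and
$\theta_n$ is nonzero for all $n\ge0$.

\begin{lem}\label{Phi}
  Consider $W=T^{24}$ as a complex with zero differential. There are
  tame chain maps $\Phi\colon U\to W$ and $\Psi\colon W\to U$ of degree
  $0$ with $\Phi\Psi=\theta$, such that the cohomology of\/ $\Ker\Phi$
  is $k$, in degree $0$.
\end{lem}

\begin{proof}[\bf Proof]
  As $\Hom_Q(ug,k)$ is zero, one has $U\cong U(G_0)\oplus U(G_1)(-1)$.
  Since $U$ is semi-free, \pref{res} and \pref{three} yield a
  quasi-isomorphism of DG $S$-modules $U\to k\oplus E$, where $k$ sits
  in degree $0$ and
  \begin{align*}
    E&=\big(S^2\oplus S(-1)\oplus S_+(1)\oplus T\oplus T(-1)\big)^8\\
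     &=\big(S^3\oplus S(-1)^4\oplus S(-2)^3\big)^8
       \oplus\big(S_+(1)\oplus S(-3)\big)^8.
  \end{align*}
  For comparison, one has
  \[
    W=\big(S^3\oplus S(-1)^4\oplus S(-2)^3\big)^8
      \oplus\big(S(-1)^2\big)^8.
  \]
  By \eqref{eq4} the modules $E$ and $W$ have the same Hilbert function.

  Define $\nabla\colon S_+(1)\to S(-1)^2$, a $q$-analogue of the
  gradient, by
  \[
    \nabla(\chi_1^a\chi_2^b)=
    \big((1-q^a)\chi_1^{a-1}\chi_2^b,\;
    q^a(1-q^b)\chi_1^a\chi_2^{b-1}\big).
  \]
  The automorphism $\sigma_i$ of $S$ that multiplies $\chi_i$ by $q$ and
  fixes the other variable is tame. The two components of $\nabla$,
  multiplied by $\chi_1$ and $\chi_2$, respectively, are restrictions of
  $1-\sigma_1$ and $\sigma_1(1-\sigma_2)$. Hence $\nabla$ is tame; see
  \pref{tame}. One has $\pi\nabla=\theta$ and, therefore,
  $\pi(\theta-\nabla\pi)=0$. Thus there is a map
  $\nabla'\colon S(-1)^2\to S(-3)$, necessarily tame, with
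  \[
    \nabla\pi+\iota\nabla'=\theta.
  \]

  Let $\Phi_0\colon E\to W$ be $\theta$ on the first summand and
  $(\nabla,\iota)^8$ on the second. Let $\Psi_0\colon W\to E$ be the
  identity on the first summand and $(\pi,\nabla')^8$ on the second.
  These maps are tame, and $\Phi_0\Psi_0=\theta$ holds. Thus $\Phi_0$ is
  surjective, and by comparison of Hilbert functions it is bijective.

  Let $\Phi$ be the composite $U\to k\oplus E\to E\to W$. By
  Lemma~\pref{calc} it is tame, and $\Psi_0$ lifts to a tame map $\Psi$
  from $W$ to the $S$-module of cycles in $U$. One has
  $\Phi\Psi=\theta$. Finally, $\Phi$ and $\HH(\Phi)$ are surjective, and
  the kernel of $\HH(\Phi)$ is $k$.
\end{proof}

\begin{prp}\label{acyclic}
  For the module $M_0$ from \pref{M0} there are maps $y_1$ and $y_2$ as
  in Theorem~\pref{lift} such that the homology of the complex in
  \pref{lift}\textup{(a)} is $\Lambda^4\oplus k^{96}$, concentrated in
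  degree $0$.
\end{prp}

\begin{proof}[\bf Proof]
  Identify $T$ with the $S$-algebra
  $k\langle t_1,t_2\rangle/(t_1t_2+t_2t_1)$, where $t_j$ has
  cohomological degree $1$ and $\chi_j=t_j^2$. Left multiplication by
  $t_j$ is an $S$-linear endomorphism of $W$. The maps
  \[
    z_j=\Psi t_j\Phi\colon U\lra U
  \]
  are nonzero and tame, and one has $\partial z_j=0=z_j\partial$. In
  degree $n$ one has $z_iz_j=\theta_{n+1}\Psi t_it_j\Phi$, so $z_1$ and
  $z_2$ anticommute. Their graded duals $y_1$ and $y_2$, therefore,
  satisfy the assumptions in Theorem~\pref{lift}.

  The ring $\Lambda$ is self-injective, so it suffices to compute the
  cohomology of the $\Lambda$-dual of the complex in \pref{lift}(a).
  That is $U\otimes k[\Gamma]\otimes\Lambda$ with differential
  $\partial+z_1g_1\eps_1+z_2g_2\eps_2$. As $\Phi\Psi$ is bijective,
  there is a decomposition of complexes of vector spaces,
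  \[
    U=\Ker\Phi\oplus\Psi(W).
  \]
  The maps $z_j$ vanish on the first summand, so by Lemma~\pref{Phi} it
  contributes $k[\Gamma]\otimes\Lambda\cong\Lambda^4$, in degree $0$.

  Identify the second summand with $W$ via $\Psi$; then $z_j$ acts as
  $t_j\theta$. The scalars $\theta_n$ are nonzero and do not affect
  cohomology, so it remains to consider
  $W\otimes k[\Gamma]\otimes\Lambda$ with differential
  $t_1g_1\eps_1+t_2g_2\eps_2$. The operators $t_1g_1$ and $t_2g_2$ make
  $W\otimes k[\Gamma]$ a free $T$-module on $96$ generators of degree
  $0$. Hence this complex is a direct sum of $96$ copies of
  $T\otimes\Lambda$ with differential $t_1\eps_1+t_2\eps_2$. The latter
  is the tensor product of the two complexes
  \[
    0\lra k[\eps_j]/(\eps_j^2)\xrightarrow{\ \eps_j\ }
    k[\eps_j]/(\eps_j^2)\xrightarrow{\ \eps_j\ }\cdots,
  \]
  so its cohomology is $k$, in degree $0$.
\end{proof}

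Combining Proposition~\pref{acyclic} with Theorem~\pref{lift} already
answers the question from the introduction.

\begin{cor}\label{first}
  There are a one-dimensional Cohen--Macaulay local ring $R$, a
  surjection $R\to\Lambda$, and an $R$-module $M$ of finite length, all
  as in Theorem~\pref{lift}, such that $M$ and $\Lambda$ are
  Tor-independent with
  $M\otimes_R\Lambda\cong\Lambda^4\oplus k^{96}$.\qed
\end{cor}

\section{Gorenstein domains}

\noindent
The ring in Corollary~\pref{first} is not reduced. To obtain a domain we
perturb the multiplication by a high power of $u$. The first lemma shows
that this does not affect Tor, and the second one provides the
perturbation.

\begin{lem}\label{perturb}
  Let $R$ and $R'$ be commutative $O$-algebras, free of finite rank,
  with an isomorphism of $O$-algebras $R/u^{n+1}R\cong R'/u^{n+1}R'$.
  Let $I$ and $J$ be ideals in $R$ with $u\in I$ and $u^n\in J$, and let
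  $I'$ and $J'$ be the corresponding ideals in $R'$. For every $i$ one
  has
  \[
    \Tor_i^R(R/I,R/J)\cong\Tor_i^{R'}(R'/I',R'/J').
  \]
\end{lem}

\begin{proof}[\bf Proof]
  As $u$ is regular on $R$ and on $J$, the complex
  $\bar R\otimes_R^{\mathbf L}R/J$ is isomorphic in the derived category
  of $\bar R$ to the complex $J/uJ\to\bar R$. The latter depends only on
  $R/u^{n+1}R$ and the image of $J$ in it, because $uJ$ contains
  $u^{n+1}$. Now apply $R/I\otimes^{\mathbf L}_{\bar R}-$.
\end{proof}

Call a finite-dimensional commutative $K$-algebra $B$
\emph{approximable} if its multiplication is a limit, in the $u$-adic
topology on $\Hom_K(B\otimes_KB,B)$, of multiplications with the same
unit that make $B$ a totally ramified field extension of $K$. A limit of
approximable multiplications with a common unit is approximable.

\begin{lem}\label{approx}
  If $B$ is approximable, then so are $B[x]/(x^e)$, $B\ltimes B^e$, and
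  $B\ltimes\Hom_K(B,K)$ for every $e\ge1$.
\end{lem}

\begin{proof}[\bf Proof]
  In each case the new multiplication depends continuously on that of
  $B$. Thus we may assume that $B$ is a totally ramified field extension
  of $K$, with uniformizer $\varpi$. The algebra $B[x]/(x^e)$ is the
  limit, for $j\to\infty$, of the totally ramified field extensions
  $B[x]/(x^e-\varpi^{je+1})$. The third algebra is isomorphic to
  $B[x]/(x^2)$. Finally, let $1,b_1,\dots,b_e$ be a basis of a totally
  ramified field extension of $B$. The structure constants in the basis
  $1,\varpi^jb_1,\dots,\varpi^jb_e$ converge to those of $B\ltimes B^e$.
\end{proof}

\begin{thm}\label{main}
  Let $k$ be a field that is not algebraic over a finite field, and let
  $d$ be a positive integer. There is a complete Gorenstein local domain
  $(R,\m)$ of dimension $d$, with coefficient field $k$, and there are
  $\m$-primary ideals $I$ and $J$ with
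  \[
    \Tor^R_i(R/I,R/J)=0\quad\text{for all } i>0.
  \]
  Moreover, $R/I$ is a complete intersection.
\end{thm}

\begin{proof}[\bf Proof]
  The assumption on $k$ means that an element $q$ exists. We first treat
  the case $d=1$, by modifying the ring from Corollary~\pref{first} in
  three steps. Call that ring $R_0$, and let $M$ be the module from the
  corollary.

  Set $R_1=R_0\ltimes\Hom_O(R_0,O)$ and $M_1=M\otimes_{R_0}R_1$. The
  ring $R_1$ is Gorenstein, as
  $\bar R_1\cong\bar R_0\ltimes\Hom_k(\bar R_0,k)$ is so. Let
  $\mathfrak a$ be the kernel of the surjection $R_1\to R_0\to\Lambda$.
  By \pref{lift}(b) a free resolution of $M$ extends to one of $M_1$.
  Hence $M_1$ is an $R_1$-module of finite length that is
  Tor-independent of $\Lambda$, and one has
  $M_1\otimes_{R_1}\Lambda\cong\Lambda^4\oplus k^{96}$.

  Next we replace $M_1$ by a cyclic module. Choose $z\in M_1$ whose
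  image generates a free summand of $M_1\otimes_{R_1}\Lambda$, and
  choose $l\ge1$ with $u^lM_1=0$. In the local ring $R_1\ltimes M_1$ the
  submodule $R_1(u^l,z)$ is a proper ideal, and the quotient ring $B$
  has finite length. The first map in the exact sequence of
  $R_1$-modules
  \[
    0\lra R_1\xrightarrow{\ (u^l,z)\ }R_1\oplus M_1\lra B\lra0
  \]
  stays injective upon tensoring with $\Lambda$, by the choice of $z$.
  Thus $B$ and $\Lambda$ are Tor-independent over $R_1$. Let $m$ be the
  number of generators of $M_1$ and set
  \[
    R_2=R_1[w_1,\dots,w_m]/(w_1^2,\dots,w_m^2).
  \]
  This local ring is Gorenstein and free over $R_1$. Sending the
  variables to generators of $M_1$ defines a surjection $R_2\to B$; let
  $J_2$ be its kernel, and set $I_2=\mathfrak aR_2$. The ring
  $R_2/I_2=\Lambda[w_1,\dots,w_m]/(w_1^2,\dots,w_m^2)$ is an Artinian
  complete intersection, and flat base change yields
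  \[
    \Tor_i^{R_2}(R_2/I_2,R_2/J_2)\cong\Tor_i^{R_1}(\Lambda,B)=0
    \quad\text{for all } i>0.
  \]

  One has $u\in I_2$; choose $n$ with $u^n\in J_2$. By \pref{lift}(c)
  and repeated use of Lemma~\pref{approx}, the algebra $(R_2)_K$ is
  approximable. Hence it has a multiplication, with the same unit, that
  makes it a totally ramified field extension $K'$ of $K$ and differs
  from the given one by an element of
  $u^{n+1}\Hom_O(R_2\otimes_OR_2,R_2)$. With this multiplication the
  lattice $R_2$ becomes a subring $R$ of $K'$ with
  $R/u^{n+1}R=R_2/u^{n+1}R_2$. As $R$ is free of finite rank over $O$
  with $\bar R=\bar R_2$, it is a complete one-dimensional Gorenstein
  local domain with coefficient field $k$. By Lemma~\pref{perturb} the
  ideals $I$ and $J$ that correspond to $I_2$ and $J_2$ have the desired
  properties. Notice that $R$ is contained in the valuation ring
  $k[[\varpi]]$ of $K'$.

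  We finish by induction on $d$. Let $(R,I,J)$ be the example just
  constructed, and let $(R',I',J')$ be one of dimension $d-1\ge1$. The
  ring $R''=R'[[u]]\otimes_OR$ is free of finite rank over $R'[[u]]$
  with closed fiber $\bar R$, so it is a complete Gorenstein local ring
  of dimension $d$. It is a domain, as it embeds in
  $R'[[u]]\otimes_Ok[[\varpi]]\cong R'[[\varpi]]$. For the ideals
  $I''=I'R''+IR''$ and $J''=J'R''+JR''$ one has
  \[
    R''/I''\cong R'/I'\otimes R/I\qquad\text{and}\qquad
    R''/J''\cong R'/J'\otimes R/J.
  \]
  In particular, both rings are Artinian, and the first is a complete
  intersection. Let $P$ and $P'$ be free resolutions of $R/J$ over $R$
  and of $R'/J'$ over $R'$. As $R''$ is flat over $R$, the complex
  $R''\otimes_RP$ resolves $R'\otimes R/J$, which is free over $R'$.
  Hence $P'\otimes_{R'}R''\otimes_RP$ is a free resolution of $R''/J''$.
  Its reduction modulo $I''$ is $(P'/I'P')\otimes(P/IP)$, which has
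  homology only in degree $0$ by the K\"unneth formula.
\end{proof}

\begin{cor}
  Let $R$, $I$, and $J$ be as in Theorem~\pref{main}.
  \begin{enumerate}
  \item[\textup{(a)}] One has $I\cap J=IJ$.
  \item[\textup{(b)}] One has $\Ext^i_R(R/J,R/I)=0$ for all $i>0$.
  \item[\textup{(c)}] For all integers $0\le a,b\le d$ there are
    Tor-independent $R$-modules of depth $a$ and $b$.
  \end{enumerate}
\end{cor}

\begin{proof}[\bf Proof]
  Part (a) restates the vanishing of $\Tor_1^R(R/I,R/J)$. The Artinian
  Gorenstein ring $R/I$ is its own Matlis dual, so $\Ext^i_R(R/J,R/I)$
  is the Matlis dual of $\Tor_i^R(R/J,R/I)$; this proves (b). For (c)
  take the $a$th syzygy of $R/I$ and the $b$th syzygy of $R/J$.
\end{proof}

\begin{rmk}
  The assumption on $k$ is used only to ensure that $\theta_n$ is
  nonzero for every $n\ge0$. We do not know if Theorem~\pref{main} holds
  when $k$ is finite.
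\end{rmk}

\begin{thebibliography}{99}

\bibitem{AY} T.~Araya and Y.~Yoshino, \emph{Remarks on a depth formula,
    a grade inequality and a conjecture of Auslander}, Comm. Algebra
  \textbf{26} (1998), 3793--3806.

\bibitem{Au} M.~Auslander, \emph{Modules over unramified regular local
    rings}, Illinois J. Math. \textbf{5} (1961), 631--647.

\bibitem{AB} L.~L. Avramov and R.-O. Buchweitz, \emph{Homological
    algebra modulo a regular sequence with special attention to
    codimension two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem{CW} O.~Celikbas and R.~Wiegand, \emph{Vanishing of Tor, and why
    we care about it}, J. Pure Appl. Algebra \textbf{219} (2015),
  429--448.

\bibitem{CJ} L.~W. Christensen and D.~A. Jorgensen, \emph{Vanishing of
    Tate homology and depth formulas over local rings}, J. Pure Appl.
  Algebra \textbf{219} (2015), 464--481.

\bibitem{DHM} S.~P. Dutta, M.~Hochster, and J.~E. McLaughlin,
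  \emph{Modules of finite projective dimension with negative
    intersection multiplicities}, Invent. Math. \textbf{79} (1985),
  253--291.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete
    intersection, with an application to group representations}, Trans.
  Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{GP} V.~N. Gasharov and I.~V. Peeva, \emph{Boundedness versus
    periodicity over commutative local rings}, Trans. Amer. Math. Soc.
  \textbf{320} (1990), 569--580.

\bibitem{He} R.~C. Heitmann, \emph{A counterexample to the rigidity
    conjecture for rings}, Bull. Amer. Math. Soc. (N.S.) \textbf{29}
  (1993), 94--97.

\bibitem{HW} C.~Huneke and R.~Wiegand, \emph{Tensor products of modules
    and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.

\bibitem{Iy} S.~Iyengar, \emph{Depth for complexes, and intersection
    theorems}, Math. Z. \textbf{230} (1999), 545--567.

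\bibitem{JS} D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing
    cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188}
  (2004), 470--490.

\bibitem{KLOT} K.~Kimura, J.~Lyle, Y.~Otake, and R.~Takahashi, \emph{On
    the vanishing of Ext modules over a local unique factorization
    domain with an isolated singularity}, preprint, 2023.

\bibitem{KLS} K.~Kimura, J.~Lyle, and A.~J. Soto Levins, \emph{On the
    depth of tensor products over Cohen--Macaulay rings}, preprint,
  2025, arXiv:2505.00441.

\end{thebibliography}

\end{document}
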